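\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\Tk}{T_{kin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Condensation and blow-up of random waves]{Condensation and blow-up of weakly nonlinear random waves for a quadratic dispersive problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

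\begin{abstract}
Ampatzoglou, Collot and Germain derived an inhomogeneous kinetic wave equation from a quadratic Schr\"odinger model under a condition at zero frequency. They conjectured that, without this condition, a low frequency inflation destroys the kinetic description. We prove this conjecture in every dimension $d\geq2$, and compute the condensate that causes the inflation. For $d\geq3$ we prove that the solution then blows up in finite time with overwhelming probability. This happens for all weakly nonlinear couplings above a threshold whose exponent we determine. The threshold lies far below the coupling at which collisions become relevant. The blow-up follows from a new deterministic criterion, which is local and does not involve the size of the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory predicts that the spectrum of a weakly nonlinear random wave field obeys a kinetic equation. This is now a theorem for several Hamiltonian equations. The limits of the prediction are less well understood. Obstructions usually appear as Feynman diagrams that are too large, and such a diagram may either signal an instability or be cancelled by other diagrams.

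We settle this question for the unstable model of \cite{ACG}. The instability is real, and in dimensions $d\geq3$ it ends in a singularity.

\subsection{The equation, the data, and the time scales}
We consider, on $\R^d$ with $d\geq2$,
\begin{equation}\label{nls}
i\partial_tu+\omega(D)u=\lambda M(Mu+M\bar u)^2,\qquad \omega(\xi)=\frac{|\xi|^2}{2},\qquad M=m(\ep D).
\end{equation}
Here $\lambda>0$, and $m$ is smooth, bounded, real and even. The datum is the Gaussian field
\begin{equation}\label{data}
u_0(x)=\int a(x,v)e^{iv\cdot x/\ep}\,dW(v),\qquad \widehat a\in C_0^\infty(\R^{2d}),
\end{equation}
where $W$ is a complex Wiener process and $\widehat a$ is the Fourier transform in $x$. It oscillates at scale $\ep$ under an envelope of size one. We write $T^*\in(0,\infty]$ for the lifespan of the smooth solution.

There are four time scales:
\begin{itemize}
\item the period of the waves, $\ep^2$;
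\item the nonlinear time, $\lambda^{-1}$;
\item the transport time, $\ep$;
\item the kinetic time, $\Tk=\lambda^{-2}\ep^{-2}$.
\end{itemize}
The problem is weakly nonlinear if $\lambda\ll\ep^{-2}$. Collisions act before the waves disperse if $\lambda\gtrsim\ep^{-3/2}$. For smaller $\lambda$, kinetic theory formally predicts free streaming for all time.

Theorem 1.1 of \cite{ACG} states that the averaged Wigner transform of $u$ follows the three-wave kinetic equation for $t<\min(\ep,\ep^\nu\Tk)$, provided that $m(0)=0$ or that $\omega$ is shifted by $\ep^{-2}$. We treat the remaining case, and assume throughout that
\begin{equation}\label{hyp}
m(0)=1,\qquad m(v)a(x,v)\not\equiv0 .
\end{equation}
Any $m(0)\neq0$ reduces to this by changing $\lambda$ and the sign of $u$. The basic example is $M=\mathrm{Id}$.

For that example, \cite[Proposition 1.4]{ACG} exhibits ``belt'' diagrams which become large once $\lambda t\gg1$. The authors conjecture in \cite[Section 1.5]{ACG} that the kinetic description fails on the time scale $\Tk$ through a low frequency inflation. They point out that their estimate does not prove this, because diagrams may cancel.

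\subsection{Background}
\subsubsection{Validity of the kinetic description}
We refer to \cite{Naz} for the physical theory. For the cubic Schr\"odinger equation, the works \cite{LS,BGHS,CG1,CG2,DH1} led to the derivation by Deng and Hani at the kinetic time \cite{DH2} and for long times \cite{DH3}. Quadratic models are studied in \cite{ST,dSST,Brun}, and inhomogeneous ones in \cite{ACG,HRST,HSZ}. The singularity of the three-wave kernel at zero frequency was noticed by Spohn \cite{Spohn}.

Large diagrams also occur for the cubic equation \cite{DH1,CG2}, where they were found to cancel in \cite{DH2}. A different breakdown, near a singularity of the kinetic equation itself, is analysed formally in \cite{EV}. We know of no earlier proof of blow-up, with probability tending to one, for a Hamiltonian equation in the scaling of wave turbulence.

\subsubsection{Instability and blow-up for quadratic equations}
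The transfer from high to low frequencies by the term $|u|^2$ is a known source of norm inflation and ill-posedness \cite{Kis,Liu}. For the non-Hamiltonian nonlinearity $|u|^2$ alone, the test function method \cite{MP} gives blow-up \cite{IW}; see \cite{OOP} for randomized data. That argument rests on the blow-up of the ordinary differential equation $i\dot c=|c|^2$. It does not apply to \eqref{nls}, since all solutions of $i\dot c=(\Re c)^2$ are global.

For $M=\mathrm{Id}$, the real part of $u$ solves an equation of ``good'' Boussinesq type. For such equations, Levine's concavity method \cite{Lev} gives blow-up when the energy is negative, or is dominated by other functionals of the data \cite{Sachs,BK}. The data \eqref{data} are far from these classes. Their energy is large, positive, and almost entirely quadratic.

\subsection{Statement of the main results}
An event holds \emph{with overwhelming probability} if, for every $A$, its probability is at least $1-C_A\ep^A$, uniformly over the stated range of $\lambda$. We fix $0<\nu\leq1$ and set $\kappa=\nu/40$.

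\begin{theorem}[Inflation and blow-up]\label{main}
Assume \eqref{hyp} and let $\delta>0$. There is $C_0=C_0(d,m,a)$ such that, for
$$C_0\ep^{-1/2}\leq\lambda\leq\ep^{-2+\nu},$$
the following hold with overwhelming probability.
\begin{itemize}
\item[(i)] For $d\geq2$ and all $t$ with $\ep^\kappa\Tk\leq t<T^*$,
$$\int_{|\xi|\leq1}|\widehat u(t,\xi)|^2\,d\xi\geq\ep^{-\kappa}.$$
\item[(ii)] For $d\geq3$, the solution blows up in finite time. With $\mu=\min(\lambda^2\ep,\lambda)$,
$$T^*\leq\ep^{-\delta}\mu^{-1/3}\Big(\frac{\lambda}{\ep\mu}\Big)^{\frac3{d-2}}.$$
\end{itemize}
\end{theorem}

In particular $T^*\leq\ep^{-5}$ in (ii). If $d=3$, blow-up means that $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T^*$. If $d\geq7$ and $\lambda\leq\ep^{-3/5}$, the bound gives $T^*\leq\ep^{1/40}\Tk$.

The next result describes the onset of the inflation. Let
$$\cN(t,x)=\int m(v)^2\,|a(x+tv/\ep,v)|^2\,dv$$
be the density of the freely streaming waves, weighted by $m^2$.

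\begin{theorem}[The condensate]\label{cond}
Let $d\geq2$, $0<\lambda\leq\ep^{-2+\nu}$ and $T=\min(\ep,\ep^{-\kappa}\lambda^{-1})$. With overwhelming probability, $T^*>T$ and
$$\sup_{0\leq t\leq T}\Big\|u(t)-e^{it\omega(D)}u_0+2i\lambda\int_0^t\cN(s)\,ds\Big\|_{L^2}\leq\ep^{3\kappa}\lambda T\leq\ep^{2\kappa}.$$
\end{theorem}

\begin{remark}[The conjecture of \cite{ACG}]
Let $E\subset\{T^*>t\}$ be an event of probability at least $3/4$, and let $W^\ep_E$ be the Wigner transform averaged over $E$, as in \cite{ACG}. Its marginal in $v$ is $\ep^{-d}\,\E[\one_E|\widehat u(t,v/\ep)|^2]$, and its initial mass is $O(1)$.

By Theorem \ref{main}(i), for $t\geq\ep^\kappa\Tk$ and small $\ep$ this marginal gives mass at least $\frac12\ep^{-\kappa}$ to the ball $|v|\leq\ep$. No description by a phase space density of bounded mass can therefore hold at such times.

If $\lambda\geq\ep^{-3/2}$, Theorem \ref{cond} shows that the inflation has already occurred at time $T$. The solution still exists then, and $T$ lies in the window of \cite[Theorem 1.1]{ACG}. The hypothesis of that theorem at zero frequency is thus necessary. In this regime the mass condensed at $v=0$ at time $\theta/\lambda$ tends to $4\theta^2\|\cN(0)\|_{L^2}^2$.
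\end{remark}

\begin{remark}[The belts]
The Dyson iterates $u^n$ of \cite{ACG} satisfy $\E\|u^n(t)\|_{L^2}^2\lesssim_n\ep^{2\kappa n}$ for $n\geq2$ and $t\leq T$; this follows from Proposition \ref{iterates}. The bound holds even when $\lambda t=\ep^{-\kappa}$. So the belts identify the time $\lambda^{-1}$ at which the kinetic description fails, but their own growth cancels on this range. The inflation comes from $u^1$.
\end{remark}

The exponent $1/2$ in Theorem \ref{main} is sharp.

\begin{theorem}[Below the threshold]\label{below}
Let $0<\lambda\leq\ep^{-1/2+\nu}$. Let $I=[0,\infty)$ if $d\geq4$, and $I=[0,\ep^{-A}]$ with $A$ arbitrary if $d=3$. With overwhelming probability, the solution exists on $I$ and
$$\sup_{t\in I}\|u(t)-e^{it\omega(D)}u_0\|_{L^2}\leq\ep^{1/2}.$$
If $d\geq4$, it also scatters in $L^2$.
\end{theorem}

\subsection{Strategy of the proof}
The function $U=4\lambda u=p+iq$ solves an equation without coupling constant. By Theorem \ref{cond}, the waves leave behind them a smooth, purely imaginary wake in $U$, of size $\lambda^2T$ and width one. It is of order one when $\lambda\sim\ep^{-1/2}$, which explains the threshold.

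To measure the wake, we fix in Section \ref{weight} a positive function $\psi$ of integral one. We set $\psi_R=R^{-d}\psi(\cdot/R)$ and
\begin{equation}\label{defQ}
Q_R(t)=-\int Mq(t,x)\,\psi_R(x)\,dx .
\end{equation}
Let $H$ be the conserved energy \eqref{energy}, and let $V=\la\omega(D)^{-1}p,p\ra$. The core of the paper is the following deterministic statement.

\begin{theorem}[Blow-up criterion]\label{crit}
There are $Q_*,\ep_0,c,C>0$, depending only on $d$ and $m$, with the following property. Let $\ep\leq\ep_0$, and let $u$ be a maximal solution of \eqref{nls} with datum in $H^\infty=\bigcap_sH^s$. Suppose that $Q_1(t_0)\geq Q\geq Q_*$ for some $t_0\in[0,T^*)$.
\begin{itemize}
\item[(a)] For $t_0\leq t<T^*$,
$$\|\one_{|D|\leq1}U(t)\|_{L^2}\geq c\,Q\,\la Q^{1/3}(t-t_0)\ra^{d/3}.$$
\item[(b)] If $d\geq3$ and $V(0)<\infty$, then $T^*<\infty$. More precisely, for any $H_*>0$ with $H\leq H_*$,
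$$T^*\leq C\Big[t_0+\Big(\frac{V(0)}{H_*}\Big)^{\frac12}+Q^{-\frac13}\Big(\frac{H_*}{Q^2}\Big)^{\frac3{2(d-2)}}\Big].$$
\end{itemize}
\end{theorem}

For $M=\mathrm{Id}$ and $d\geq3$, the criterion can be translated and rescaled. Data in $H^\infty\cap\dot H^{-1}$ lead to blow-up as soon as a single local average of $\Im U$, at some scale $r$, is below $-Q_*r^{-2}$.

Theorem \ref{crit} is proved by opposing two facts. First, a large wake cannot disperse. An almost monotonicity formula shows that it keeps half of its height on a ball of radius $R\sim t^{2/3}$. Second, the concavity method, used as an a priori estimate in the manner of Cazenave \cite{Caz}, bounds $\|\nabla q\|_{L^2}$ on average for a solution that survives. For $d\geq3$, a plateau of growing radius is incompatible with this bound.

Theorem \ref{cond} requires control of the solution beyond the time $\lambda^{-1}$. As in \cite{CG1,ACG}, we truncate the Dyson series and solve for the remainder, but we estimate no diagrams. We use three ingredients instead.
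\begin{itemize}
\item The nonlinearity sees only the real part of $u$, whose propagator $\sin(t\omega(D))$ vanishes at zero frequency.
\item The linearized operator is bounded by the noncommutative Khintchine inequality. This idea comes from the random Schr\"odinger equation \cite{BDH}; see also \cite{Kan,AHS}.
\item The variance of each iterate has Fourier support in a bounded set. This turns $L^2$ bounds into $L^\infty$ bounds with no loss of volume.
\end{itemize}

\subsection{Remaining difficulties}
We do not prove blow-up for $d=2$, where the energy does not exclude a large plateau. We do not expect the bound on $T^*$ to be optimal, and for $\lambda\geq\ep^{-3/2}$ it exceeds $\Tk$. What we prove before the kinetic time, in all cases, is that inflation or blow-up has occurred. Whether the frequencies $v\neq0$ obey a kinetic equation in the presence of the condensate remains open.

\section{Notations}

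\subsection{Probability}
Implicit constants may depend on $d,m,a,\nu$ and on the order of an expansion, but not on $\ep$, $\lambda$ or time. We take $\ep$ small. For a random $X\geq0$ and a deterministic $Y$, we write $X\prec Y$ if
$$(\E X^\ell)^{1/\ell}\leq C_{\ell,\delta}\,\ep^{-\delta}Y\qquad\text{for all }\ell<\infty,\ \delta>0 .$$
By the inequalities of H\"older and Minkowski, this relation is stable under sums, products and $L^r$ norms in a parameter. It is also stable under maxima over $\ep^{-C}$ terms. By Markov's inequality, it implies that $X\leq\ep^{-\delta}Y$ with overwhelming probability.

\subsection{Function spaces}
The Fourier transform is unitary. We write $\omega$ for $\omega(D)=-\frac12\Delta$, and $\|\cdot\|_r$ for the norm of $L^r(\R^d)$. Mixed norms $L^{r}L^{r'}$ refer to time and then space. With $\sigma=2d$, we set
$$\|F\|_{W^{\sigma,r}_\ep}=\sum_{|\alpha|\leq\sigma}\|(\ep\partial)^\alpha F\|_r,\qquad H^\sigma_\ep=W_\ep^{\sigma,2}.$$
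By scaling,
\begin{equation}\label{alg}
\|F\|_\infty\lesssim\ep^{-d/2}\|F\|_{H^\sigma_\ep},\qquad\|FG\|_{H_\ep^\sigma}\lesssim\ep^{-d/2}\|F\|_{H_\ep^\sigma}\|G\|_{H_\ep^\sigma}.
\end{equation}
If an operator moves frequencies by at most $C/\ep$, its norm on $H^\sigma_\ep$ is at most a constant times its norm on $L^2$. To see this, cut frequency space into cubes of side $1/\ep$.

\subsection{Real variables}
With $U=4\lambda u=p+iq$ and $f=Mp$, equation \eqref{nls} reads
\begin{equation}\label{real}
\partial_tp=-\omega q,\qquad\partial_tq=\omega p-M(f^2).
\end{equation}
It conserves
\begin{equation}\label{energy}
H=\tfrac12\la\omega p,p\ra+\tfrac12\la\omega q,q\ra-\tfrac13\int f^3 .
\end{equation}
Duhamel's formula is
\begin{equation}\label{duh}
U(t)=e^{it\omega}U(0)-i\int_0^te^{i(t-s)\omega}Mf(s)^2\,ds .
\end{equation}
Set $Z=4\lambda Me^{it\omega}u_0$ and $z=\Re Z$. Then $f$ solves the closed equation
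\begin{equation}\label{closed}
f=z+\cS(f^2),\qquad \cS F(t)=\int_0^t\sin((t-s)\omega)M^2F(s)\,ds .
\end{equation}

The standard local theory gives a unique maximal solution $U\in C^1([0,T^*);H^\infty)$. It continues as long as $\int\|f\|_\infty\,dt<\infty$. If $d=3$, the equation is $L^2$-subcritical, and Strichartz estimates show that $T^*<\infty$ forces $\|U(t)\|_2\to\infty$. Conversely, a solution $f$ of \eqref{closed} with $f^2\in L^1([0,T];H^\sigma)$ defines $U$ through \eqref{duh}, and shows that $T^*>T$.

\subsection{The weight}\label{weight}
Let $\varphi\geq0$ be a nonzero radial Schwartz function with $\widehat\varphi$ supported in the unit ball. Let $\psi$ be the multiple of $\la\cdot\ra^{-d-5}*\varphi$ that has integral one. Then $\psi$ is radial, $\widehat\psi$ is supported in the unit ball, and
$$\psi\approx\la x\ra^{-d-5},\qquad|\partial^\alpha\psi|\lesssim_\alpha\psi .$$
We claim that, for $\ep\leq\ep_0$,
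\begin{equation}\label{Mpsi}
M^j\psi_R\geq\tfrac12\psi_R\qquad(j=1,2,\ R\geq1).
\end{equation}
Let $k$ be the convolution kernel of $m^j\chi$, where $\chi\in C_0^\infty$ equals one on the unit ball. Then $k$ is a Schwartz function, $\int k=m(0)^j=1$, and $M^j\psi_R=\int k(y)\psi_R(\cdot-\ep y)\,dy$. Since
$$|\psi_R(x-\ep y)-\psi_R(x)|\lesssim\ep\la y\ra^{d+6}\psi_R(x),$$
the claim follows.

\section{The initial data}

\subsection{The free wave}
Let $\widehat a(\xi,v)$ be supported in $|\xi|,|v|\leq K$. Then
$$\E|\widehat u_0(\xi)|^2\lesssim\ep^d\,\one_{|\xi|\leq2K/\ep}.$$
Since all moments of a Gaussian norm are comparable,
\begin{equation}\label{datanorms}
\la\omega u_0,u_0\ra\prec\ep^{-2},\qquad\text{and, if }d\geq3,\qquad\la\omega^{-1}u_0,u_0\ra\prec\ep^2 .
\end{equation}

We have $Z=\lambda\int Z_v\,dW(v)$, where
$$\widehat{Z_v}(t,\zeta)=4m(\ep\zeta)e^{it\omega(\zeta)}\,\widehat a(\zeta-v/\ep,v).$$
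Let the superscripts $+$ and $-$ denote a quantity and its complex conjugate. Then
\begin{equation}\label{packets}
z=\frac\lambda2\sum_\pm\int Z_v^\pm\,dW^\pm(v),\qquad\widehat{Z_v^\pm}(t,\zeta)=e^{\pm it\omega(\zeta)}c_v^\pm(\zeta).
\end{equation}
Each $c_v^\pm$ is supported in a ball of radius $K$, and
\begin{equation}\label{cv}
\int|c_v^\pm(\zeta)|^2\,dv\lesssim\ep^d\,\one_{|\zeta|\leq2K/\ep}.
\end{equation}

\begin{lemma}\label{free}
For $t\geq0$ and $2\leq r<\infty$,
$$\|z(t)\|_r\prec\lambda\la t/\ep\ra^{-d(\frac12-\frac1r)}.$$
For $0\leq t\leq\ep$,
$$\|\la x\ra z(t)\|_\infty\prec\lambda,\qquad\|\E z(t)^2-8\lambda^2\cN(t)\|_2\lesssim\lambda^2\ep .$$
\end{lemma}

\begin{proof}
We have $|Z_v(t,x)|=|b(t,x+tv/\ep,v)|$, where
$$\widehat b(t,\xi,v)=4m(v+\ep\xi)e^{it\omega(\xi)}\widehat a(\xi,v).$$
Hence
$$\E z(t,x)^2=\frac{\lambda^2}2\int|b(t,x+tv/\ep,v)|^2\,dv .$$
This function of $x$ has $L^1$ norm $O(\lambda^2)$. The function $b(t,\cdot,v)$ is the free evolution of data bounded in the Schwartz class. Therefore
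$$|b(t,y,v)|\lesssim\la t\ra^{-d/2}\big\la y/\la t\ra\big\ra^{-d}\,\one_{|v|\leq K}.$$
Integrating in $v$ gives $\E z^2\lesssim\lambda^2\la t/\ep\ra^{-d}$. The first claim follows by interpolation, since $z$ is Gaussian.

For $t\leq\ep$, we have $b=4m(v)a+O(\ep)$ in the Schwartz class, and the shift $tv/\ep$ is bounded. This gives the last claim. It also gives $\|\la x\ra z\|_r\prec\lambda$ for all $2\leq r<\infty$. The functions $z$ and $x_jz$ have Fourier support in $|\xi|\leq2K/\ep$, so Bernstein's inequality with $r$ large gives the $L^\infty$ bound.
\end{proof}

\subsection{Multilinear fields}
A \emph{field of degree $n$} is a random function $F$ such that
$$\widehat F(\xi)=\sum_{\iota\in\{\pm\}^n}\int_{\xi_1+\dots+\xi_n=\xi}k_\iota(\xi_1,\dots,\xi_n)\prod_{j=1}^n\widehat{u_0^{\iota_j}}(\xi_j),$$
with bounded deterministic kernels $k_\iota$. Its Fourier support lies in $|\xi|\leq2nK/\ep$. A direct use of Bernstein's inequality would therefore lose a power of $\ep$. The next lemma avoids this loss.

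\begin{lemma}\label{bern}
If $F$ is a field of degree $n$, then $\E|F|^2$ has Fourier support in $|\xi|\leq2nK$. Moreover, for $2\leq r\leq r'\leq\infty$,
$$\|F\|_{r'}\prec(\E\|F\|_r^2)^{1/2},$$
with constants independent of the kernels.
\end{lemma}

\begin{proof}
The covariance $\E[\widehat{u_0^{\iota}}(\xi)\widehat{u_0^{\iota'}}(\xi')]$ vanishes unless $\iota=-\iota'$ and $|\xi+\xi'|\leq2K$. The first claim follows from Wick's formula, applied to the field $|F|^2$ of degree $2n$.

Let $w=(\E|F|^2)^{1/2}$. Applying Bernstein's inequality to $w^2$, and then Minkowski's inequality, gives
$$\|w\|_{r'}\lesssim\|w\|_r\leq(\E\|F\|_r^2)^{1/2}.$$
By Gaussian hypercontractivity \cite[Theorem 5.10]{Jan}, $(\E|F(x)|^\ell)^{1/\ell}\lesssim_{n,\ell}w(x)$. For $r'\leq\ell<\infty$, Minkowski's inequality then yields $(\E\|F\|_{r'}^\ell)^{1/\ell}\lesssim\|w\|_{r'}$. This treats finite $r'$. For $r'=\infty$, use $\|F\|_\infty\lesssim\ep^{-d/\ell}\|F\|_\ell$ with $\ell$ large.
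\end{proof}

In particular, a bound $\|F\|_r\prec Y$ implies $\|F\|_{r'}\prec Y$. The same holds for the norms $L^2L^r$ and $L^2L^{r'}$ of a time dependent field.

\section{Proof of Theorem \ref{main}}

We deduce Theorem \ref{main} from Theorems \ref{cond} and \ref{crit}. Let $T=\min(\ep,\ep^{-\kappa}\lambda^{-1})$ and $C_0\geq1$. Then
$$\lambda T\geq\ep^{1/2},\qquad\lambda^2T\geq\mu\geq C_0^2,\qquad T\leq\ep^{\nu-\kappa}\Tk\leq\tfrac12\ep^\kappa\Tk .$$
All the statements below hold with overwhelming probability.

\medskip\noindent\textbf{Size of the wake.}
By Theorem \ref{cond},
$$Q_1(T)=-\Im\int Z(T)\psi\,dx+8\lambda^2\int_0^T\!\!\int\cN\,M\psi\,dx\,dt+O(\ep^{3\kappa}\lambda^2T).$$
By \eqref{cv}, the first term is Gaussian with variance $O(\lambda^2\ep^d)$. Its modulus is therefore $\prec\lambda\ep\leq\ep^{1/2}\lambda^2T$. By \eqref{Mpsi} and \eqref{hyp}, for $t\leq\ep$,
$$\int\cN(t)M\psi\,dx\geq\frac12\iint m(v)^2|a(y,v)|^2\,\psi(y-tv/\ep)\,dy\,dv\gtrsim1 .$$
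Hence $Q_1(T)\geq c_1\lambda^2T$, with $c_1=c_1(d,m,a)>0$. We choose $C_0$ so that $c_1C_0^2\geq Q_*$.

\medskip\noindent\textbf{Proof of (i).}
Let $\ep^\kappa\Tk\leq t<T^*$. Theorem \ref{crit}(a), with $t_0=T$ and $Q=c_1\lambda^2T$, gives
$$\|\one_{|D|\leq1}u(t)\|_2\gtrsim\lambda T\,\big\la(\lambda^2T)^{1/3}\ep^\kappa\Tk\big\ra^{2/3}.$$
If $\lambda T=\ep^{-\kappa}$, the right side is at least $\ep^{-\kappa}$. Otherwise $T=\ep$, and the right side is at least
$$(\lambda^2\ep)^{1/18}\,\ep^{\frac{2\kappa}3-\frac16}\geq\ep^{-1/7}.$$
In both cases, (i) follows by squaring.

\medskip\noindent\textbf{Proof of (ii).}
By \eqref{datanorms} and Lemma \ref{free},
$$|H|\prec\lambda^2\ep^{-2}+\lambda^3\lesssim\lambda^2\ep^{-2},\qquad V(0)\prec\lambda^2\ep^2 .$$
Apply Theorem \ref{crit}(b) with $t_0=T$, $Q=c_1\mu$ and $H_*=\ep^{-\delta/2}\lambda^2\ep^{-2}$. The first two terms in the bound are $O(\ep)$. The third is at most a constant times
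$$\ep^{-3\delta/4}\mu^{-1/3}\big(\lambda/(\ep\mu)\big)^{3/(d-2)}.$$
This quantity exceeds $\ep^{2/3}$, so it dominates the other two. \qed

\section{The blow-up criterion}

This section is deterministic. We assume that $\ep\leq\ep_0$, so that \eqref{Mpsi} holds.

\subsection{Spreading of the wake}

\begin{proposition}\label{spread}
There is $C_1=C_1(d)$ such that, for all $\tau>0$ and $0\leq t_0\leq t_1<T^*$,
$$Q_R(t_1)\geq Q_1(t_0)-C_1(\tau+\tau^{-3}),\qquad\text{where }R=\Big\la\frac{t_1-t_0}{2\tau}\Big\ra^{2/3}.$$
\end{proposition}

\begin{proof}
We may assume that $0=t_0<t_1$. We test the equation against an expanding weight.

\medskip\noindent\textbf{Step 1} \emph{The radius.}
Set
$$s(t)=t-\frac{t^2}{2t_1},\qquad R(t)=\la s(t)/\tau\ra^{2/3}.$$
Then $R(0)=1$, $R(t_1)$ is the radius in the statement, and $R'(0)=R'(t_1)=0$. On $[0,t_1]$ we have $t/2\leq s\leq t$, $|s'|\leq1$ and $s|s''|\leq1$. It follows that
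\begin{equation}\label{Rbounds}
R\approx(1+t/\tau)^{2/3},\qquad|R'|\lesssim\frac R{\tau+t},\qquad|R''|\lesssim\frac R{(\tau+t)^2}.
\end{equation}

\medskip\noindent\textbf{Step 2} \emph{The corrected functional.}
Since $\psi$ is radial, there is a radial function $\Theta$, vanishing at infinity, with $\nabla\Theta=-x\psi$. It satisfies
$$|\Theta|+|x\cdot\nabla\Theta|\lesssim\la x\ra^2\psi .$$
With $\Theta_R=R^{-d}\Theta(\cdot/R)$, we have $\partial_R\psi_R=R\,\Delta(\Theta_R)$. Therefore
\begin{equation}\label{corrector}
\partial_t\psi_{R(t)}=-\omega\theta,\qquad\text{where }\theta=2RR'\,\Theta_R .
\end{equation}
Let $g=Mq$. By \eqref{real}, $\partial_tf=-\omega g$ and $\partial_tg=\omega f-M^2(f^2)$. Define
$$J(t)=-\int g\,\psi_{R(t)}\,dx+\int f\,\theta\,dx .$$
Since $\theta$ vanishes at both ends of the time interval, $J(0)=Q_1(0)$ and $J(t_1)=Q_{R(t_1)}(t_1)$. When we differentiate $J$, the two terms containing $g$ cancel by \eqref{corrector}. This leaves
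\begin{equation}\label{mono}
J'=\int f^2\,M^2\psi_R\,dx+\int f\,(\partial_t\theta-\omega\psi_R)\,dx .
\end{equation}

\medskip\noindent\textbf{Step 3} \emph{Completing the square.}
The bounds on $\Theta$ and $\psi$, together with \eqref{Rbounds}, give $|\partial_t\theta-\omega\psi_R|\leq G\psi_R$, where
$$G=C\Big(R^{-2}+\frac{R^2}{(\tau+t)^2}\Big)\la x/R\ra^2 .$$
By \eqref{Mpsi} and \eqref{mono},
$$J'\geq\int\big(\tfrac12f^2-G|f|\big)\psi_R\,dx\geq-\frac12\int G^2\psi_R\,dx .$$
Since $\int\la x\ra^4\psi<\infty$, we obtain
$$J'\geq-C\Big[(1+t/\tau)^{-8/3}+\tau^{-4}(1+t/\tau)^{-4/3}\Big].$$
The bracket has integral $O(\tau+\tau^{-3})$ over $[0,\infty)$.
\end{proof}

\subsection{An a priori bound for surviving solutions}
Let $\cK=\la\omega q,q\ra$.

\begin{proposition}\label{concave}
Let $H_*>0$ with $H\leq H_*$. Let $0<t_1<T^*$, and assume that $V(0)\leq H_*t_1^2$. Then there is $t\in[t_1/4,t_1/2]$ such that $\cK(t)\leq CH_*$, with $C$ an absolute constant.
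\end{proposition}

\begin{proof}
Since $p(t)=p(0)-\omega\int_0^tq$, the function $V$ is finite and of class $C^2$. By \eqref{real} and \eqref{energy}, $V'=-2\la p,q\ra$ and
\begin{equation}\label{virial}
V''=2\cK-2\la\omega p,p\ra+2\int f^3=5\cK+\la\omega p,p\ra-6H\geq5\cK-6H_* .
\end{equation}
Let $y=(V+H_*t_1^2)^{1/2}$. The inequality $(V')^2\leq4V\cK$ gives $(y')^2\leq\cK$. Since $yy''+(y')^2=V''/2$, we find
\begin{equation}\label{ode}
yy''\geq\tfrac32\Gamma,\qquad\text{where }\Gamma=(y')^2-2H_* .
\end{equation}

Suppose that $y'(s)>\sqrt{2H_*}$ at some $s<t_1$. By \eqref{ode}, this inequality persists on $[s,t_1]$. On that interval,
$$(\Gamma y^{-3})'=y^{-4}y'\,(2yy''-3\Gamma)\geq0,$$
and so $y'\geq\Gamma(s)^{1/2}\,(y/y(s))^{3/2}$. Integrating $(y^{-1/2})'$ from $s$ to $t_1$ gives
$$t_1-s\leq2y(s)\,\Gamma(s)^{-1/2}.$$
Consequently, for every $s<t_1$, whether or not $y'(s)>\sqrt{2H_*}$,
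$$y'(s)\leq\sqrt{2H_*}+\frac{2y(s)}{t_1-s}.$$
Gronwall's lemma now gives $V\leq y^2\lesssim H_*t_1^2$ on $[0,3t_1/4]$.

Take $\chi\in C_0^\infty(0,3t_1/4)$ with $0\leq\chi\leq1$, $\chi=1$ on $[t_1/4,t_1/2]$ and $|\chi''|\lesssim t_1^{-2}$. By \eqref{virial},
$$5\int\cK\chi\,dt\leq\int V\chi''\,dt+6H_*t_1\lesssim H_*t_1 .$$
The conclusion follows.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Let $Q_*=4C_1$ and $\tau=(4C_1/Q)^{1/3}\leq1$. Then $C_1(\tau+\tau^{-3})\leq Q/2$. Proposition \ref{spread} gives
\begin{equation}\label{plateau}
Q_R(t)\geq Q/2\quad\text{for }t_0\leq t<T^*,\qquad\text{with }R\approx\la Q^{1/3}(t-t_0)\ra^{2/3},\ R\geq1 .
\end{equation}
The Fourier transform of $M\psi_R$ is bounded and supported in $|\xi|\leq1/R$. Hence
$$|Q_R|\lesssim R^{-d/2}\|\one_{|D|\leq1}U\|_2,\qquad\text{and, if }d\geq3,\qquad|Q_R|\lesssim R^{1-d/2}\cK^{1/2}.$$
The first inequality and \eqref{plateau} prove (a).

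For (b), let $t_1<T^*$ satisfy $t_1\geq8t_0$ and $H_*t_1^2\geq V(0)$. If there is no such $t_1$, the bound already holds. At the time $t$ given by Proposition \ref{concave}, we have $t-t_0\geq t_1/8$. The second inequality and \eqref{plateau} give $R^{d-2}\lesssim H_*/Q^2$. Therefore
$$(Q^{1/3}t_1)^{\frac{2(d-2)}3}\lesssim H_*/Q^2 .$$
This bounds $t_1$, and hence $T^*$, as claimed. \qed

\section{Control of the linearized operator}\label{seclin}

In Sections \ref{seclin} to \ref{secerr} we work under the hypotheses of Theorem \ref{cond}, on the interval $[0,T]$. Set
$$h=\ep^\kappa,\qquad\eta=(\ep^2/T)^{1/5}.$$
Since $\ep\leq\ep^2/T\leq\ep^\nu$, we have
\begin{equation}\label{params}
\lambda T\leq h^{-1},\qquad\ep^2\leq T\leq\ep\leq\eta\leq h^8 .
\end{equation}

The linearization of \eqref{closed} around $z$ is $\cL F=2\cS(zF)$. The direct bound on $\cL$ is of order $\lambda T$, which may be large. We show that its square is small. By Fubini's theorem,
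\begin{equation}\label{Lsquare}
\cL^2F(t)=4\int_0^tM^2B(t,s)M^2\big[z(s)F(s)\big]\,ds,
\end{equation}
where
$$B(t,s)\phi=\int_s^t\sin((t-s')\omega)\big[z(s')\sin((s'-s)\omega)\phi\big]\,ds' .$$

\begin{proposition}\label{opbound}
For $0\leq s\leq t\leq T$, we have $\|B(t,s)\|_{L^2\to L^2}\prec\lambda T\eta$.
\end{proposition}

\begin{proof}
Write $B=B(t,s)$ and $\Pi=\one_{|D|\leq\ep^{-4}}$.

\medskip\noindent\textbf{Step 1} \emph{High frequencies.}
By the smoothing estimate \eqref{kato} and Lemma \ref{free},
$$\|B(1-\Pi)\|_{L^2\to L^2}\lesssim\ep^2\|\la x\ra z\|_{L^2L^\infty}\prec\lambda T^{1/2}\ep^2\leq\lambda T\eta .$$

\medskip\noindent\textbf{Step 2} \emph{The variance.}
Let $B_v^\pm$ be the operator $B$ with $z$ replaced by $Z_v^\pm$. Up to a constant factor,
$$\widehat{B_v^\pm\phi}(\xi)=\int c_v^\pm(\zeta)\,\beta_\pm(\xi-\zeta,\zeta)\,\widehat\phi(\xi-\zeta)\,d\zeta,$$
where
$$\beta_\pm(\xi,\zeta)=\int_s^t\sin\big((t-s')\omega(\xi+\zeta)\big)\,e^{\pm is'\omega(\zeta)}\sin\big((s'-s)\omega(\xi)\big)\,ds' .$$
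We use \eqref{packets} and It\^o's isometry, then the Cauchy--Schwarz inequality on the support of $c_v^\pm$, and then \eqref{cv}. This gives
\begin{equation}\label{variance}
\E\|B\phi\|_2^2\lesssim\lambda^2\|\phi\|_2^2\ \sup_{\xi,\pm}\ \ep^d\!\int_{|\zeta|\leq2K/\ep}|\beta_\pm(\xi,\zeta)|^2\,d\zeta .
\end{equation}
Let $k_0=(\ep/T^3)^{1/5}$.

If $|\xi|\leq k_0$, the second sine is small, and $|\beta_\pm|\leq T^2k_0^2=T\eta$.

If $|\xi|>k_0$, we expand the sines and integrate in time. Then $|\beta_\pm|\lesssim\sum\min(T,|\Omega|^{-1})$, where the sum is over the phases $\Omega$ of Lemma \ref{reso}. That lemma bounds the normalized integral in \eqref{variance} by a constant times
$$T\ep^2+T\ep/k_0=T^2(\eta^5+\eta^2).$$

In both cases we obtain $\E\|B\phi\|_2^2\lesssim(\lambda T\eta)^2\|\phi\|_2^2$. The adjoint $B^*$ has the same form, with the two sines exchanged. The same argument applies to it, because $0\leq t-s'\leq T$.

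\medskip\noindent\textbf{Step 3} \emph{Low frequencies.}
The operator $X=B\Pi$ is centered Gaussian. Its Hilbert--Schmidt norm is at most $C\ep^{-2d}\int_0^T\|z\|_2\,dt$. Hence $\E\|X\|_{HS}^2\lesssim\ep^{-4d-2}(\lambda T\eta)^2$. By Step 2, inequality \eqref{nck} applies with $\Sigma=C\lambda T\eta$. It gives
$$(\E\|X\|_{L^2\to L^2}^\ell)^{1/\ell}\lesssim_\ell\ep^{-(4d+2)/\ell}\,\lambda T\eta$$
for every $\ell\geq2$. Taking $\ell$ large completes the proof.
\end{proof}

\section{Estimates on the expansion}

We expand \eqref{closed} by setting
\begin{equation}\label{dyson}
f_0=z,\qquad f_n=\sum_{j+k=n-1}\cS(f_jf_k)\quad(n\geq1).
\end{equation}
At each time, $f_n$ is a field of degree $n+1$. In terms of the Dyson iterates of \cite{ACG}, $f_n=4\lambda M\Re u^n$.

\begin{lemma}\label{source}
For either choice of sign,
$$\sup_{0\leq t\leq T}\Big\|\int_0^te^{\pm is\omega}(z^2-\E z^2)(s)\,ds\Big\|_2\prec\lambda^2T\eta .$$
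\end{lemma}

\begin{proof}
Fix $t$ first. By \eqref{packets}, $z^2-\E z^2$ is a sum of double Wiener--It\^o integrals, with kernels $\frac{\lambda^2}4Z_v^\iota Z_{v'}^{\iota'}$. We apply It\^o's isometry, the Cauchy--Schwarz inequality on the support of $c^\iota_v$, and \eqref{cv} for both $v$ and $v'$. The expected square of the norm is then at most a constant times
$$\lambda^4\ep^{2d}\sum_\Omega\iint_{|\xi|,|\zeta|\leq2K/\ep}\min(T,|\Omega|^{-1})^2\,d\zeta\,d\xi\lesssim\lambda^4T\ep^2\leq(\lambda^2T\eta)^2 .$$
Here we used Lemma \ref{reso}, and the local integrability of $|\xi|^{-1}$ for $d\geq2$. Hypercontractivity gives all the higher moments.

To obtain the supremum, divide $[0,T]$ into $\lceil\eta^{-1}\rceil$ equal intervals. The bound holds at their endpoints. On each interval, the time integral of $\|z^2-\E z^2\|_2$ is $\prec\lambda^2T\eta$ by Lemma \ref{free}.
\end{proof}

\begin{proposition}\label{iterates}
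For $n\geq1$ and $0\leq t\leq T$,
$$\|f_n(t)\|_2+\|f_n(t)\|_\infty\prec\lambda h^{n+4}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{bern}, it suffices at each step to prove the $L^2$ bound. We use \eqref{params} throughout. By Lemma \ref{free}, Proposition \ref{opbound} and \eqref{Lsquare}, if $\|F(t)\|_2\prec Y$ uniformly in $t$, then
\begin{equation}\label{Lbounds}
\|\cL F(t)\|_2\prec h^{-1}Y,\qquad\|\cL^2F(t)\|_2\prec(\lambda T)^2\eta\,Y\leq h^6Y .
\end{equation}

The function $\E z^2$ has Fourier support in $|\xi|\leq2K$, where $\sin((t-s)\omega)=O(T)$. Hence $\|\cS(\E z^2)\|_2\lesssim\lambda^2T^2$. Together with Lemma \ref{source}, this gives
$$\|f_1\|_2\prec\lambda^2T\eta\leq\lambda h^7 .$$
Since $f_2=\cL f_1$, we also get $\|f_2\|_2\prec\lambda h^6$.

For $n\geq2$, write $f_n=\cL f_{n-1}+F_n$, where $F_n$ collects the terms of \eqref{dyson} with $j,k\geq1$. For $n\geq3$,
$$f_n=\cL^2f_{n-2}+\cL F_{n-1}+F_n .$$
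Assume the proposition up to order $n-1$. Placing one factor in $L^2$ and the other in $L^\infty$, we obtain
$$\|F_n\|_2\prec T\lambda^2h^{n+7}\leq\lambda h^{n+6},\qquad\|F_{n-1}\|_2\prec\lambda h^{n+5}.$$
By \eqref{Lbounds}, the three terms in $f_n$ are respectively $\prec\lambda h^{n+8}$, $\prec\lambda h^{n+4}$ and $\prec\lambda h^{n+6}$. This closes the induction.
\end{proof}

\section{Control of the error}\label{secerr}

We now prove Theorem \ref{cond}.

\medskip\noindent\textbf{Step 1} \emph{Existence.}
Fix $N$ so that $h^{N-6}\leq\ep^d$. We look for $f=z+\tilde f+w$, with $\tilde f=f_1+\dots+f_N$. Equation \eqref{closed} becomes
\begin{equation}\label{erreq}
(1-\cL)w=\cS\big(2\tilde fw+w^2+E_N\big),\qquad E_N=\sum_{\substack{j,k\leq N\\ j+k\geq N}}f_jf_k .
\end{equation}
We solve this equation in the space $Y$ of real valued functions in $L^2([0,T];H_\ep^\sigma)$. We have
$$\|\cS F\|_Y\lesssim T^{1/2}\|F\|_{L^1H_\ep^\sigma}.$$

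The operator $B(t,s)$ and multiplication by $f_n$ move frequencies by $O(1/\ep)$. Their $L^2$ bounds therefore hold on $H_\ep^\sigma$. By the Cauchy--Schwarz inequality in time,
$$\|\cL\|_{Y\to Y}\lesssim T^{1/2}\|z\|_{L^2L^\infty}\prec h^{-1}$$
and
$$\|\cL^2\|_{Y\to Y}\lesssim\Big(\iint_{s<t}\|B(t,s)\|_{L^2\to L^2}^2\,\|z(s)\|_\infty^2\,ds\,dt\Big)^{1/2}\prec h^6 .$$
With overwhelming probability, the operator
$$(1-\cL)^{-1}=(1+\cL)(1-\cL^2)^{-1}$$
thus exists and has norm at most $h^{-2}$.

By Proposition \ref{iterates}, the map $w\mapsto\cS(\tilde fw)$ has norm $\prec T\lambda h^5\leq h^4$, and
$$\|\cS E_N\|_Y\prec T^{3/2}\lambda^2h^{N+4}\leq T^{1/2}\lambda h^{N+3}.$$
By \eqref{alg},
$$\|\cS(ww')\|_Y\lesssim T^{1/2}\ep^{-d/2}\|w\|_Y\|w'\|_Y .$$
Consider the ball $\|w\|_Y\leq T^{1/2}\lambda h^N$. After applying $(1-\cL)^{-1}$, the quadratic term in \eqref{erreq} has Lipschitz constant $O(h^{N-3}\ep^{-d/2})$ on this ball, which is small. The linear term has norm at most $h$, and the source is smaller than half of the radius.

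With overwhelming probability, the contraction principle therefore gives a solution $w$ in this ball. Hence $T^*>T$.

\medskip\noindent\textbf{Step 2} \emph{Asymptotics.}
By Proposition \ref{iterates}, \eqref{alg} and the choice of $N$, with overwhelming probability
$$\|f^2-z^2\|_{L^1L^2}\leq\lambda^2Th^4 .$$
Lemma \ref{source} then allows us to replace $f^2$ by $\E z^2$ in \eqref{duh}. The resulting error is $O(\lambda^2Th^4)$ in $L^2$, uniformly on $[0,T]$.

On the Fourier support of $\E z^2$, the symbol of $e^{i(t-s)\omega}M$ equals $1+O(\ep)$. By Lemma \ref{free}, we conclude that
$$\Big\|U(t)-e^{it\omega}U(0)+8i\lambda^2\int_0^t\cN(s)\,ds\Big\|_2\lesssim\lambda^2Th^4 .$$
Dividing by $4\lambda$ proves Theorem \ref{cond}. \qed

\section{Below the threshold}

We prove Theorem \ref{below}. Let $\gamma=\lambda\ep^{1/2}\leq\ep^\nu$ and $2^*=2d/(d-2)$. Time norms are now taken over $I$, and constants may depend on $A$.

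\medskip\noindent\textbf{Step 1} \emph{The iterates.}
We claim that the iterates \eqref{dyson} satisfy
\begin{equation}\label{global}
\|f_n\|_{L^2L^4}+\|f_n\|_{L^2L^d}\prec\gamma^{n+1}.
\end{equation}

Let $d\geq4$, so that $2^*\leq4\leq d$. For $n=0$, the claim follows from Lemma \ref{free}. For $n\geq1$, the Strichartz estimate \eqref{strich} and induction give
$$\|f_n\|_{L^2L^{2^*}}\lesssim\sum_{j+k=n-1}\|f_j\|_{L^2L^4}\|f_k\|_{L^2L^4}\prec\gamma^{n+1}.$$
Lemma \ref{bern} upgrades this to \eqref{global}.

Let $d=3$. We show by induction that
$$\|f_n(t)\|_3\prec\gamma^{n+1}(t+\ep)^{-1/2}\qquad(t\in I).$$
The case $n=0$ is Lemma \ref{free}. On the Fourier support of $f_jf_k$, the operator $M^2$ acts as convolution with a kernel bounded in $L^1$. The dispersive estimate from $L^{3/2}$ to $L^3$ then gives
$$\|f_n(t)\|_3\prec\gamma^{n+1}\int_0^t\frac{ds}{(t-s)^{1/2}(s+\ep)}\lesssim\gamma^{n+1}\frac{\log(2+t/\ep)}{(t+\ep)^{1/2}}.$$
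On $I$, the logarithm is absorbed in the notation $\prec$. Integrating in time and applying Lemma \ref{bern} gives \eqref{global}.

\medskip\noindent\textbf{Step 2} \emph{The remainder.}
Write $f=f^{app}+w$, with $f^{app}=f_0+\dots+f_N$. We solve
$$w=\cS(2f^{app}w+w^2+E_N)$$
in $Y=L^\infty H_\ep^\sigma\cap L^2W_\ep^{\sigma,2^*}$. By \eqref{strich}, $\cS$ maps $L^1H^\sigma_\ep$ boundedly into $Y$.

Leibniz's rule, the Fourier support of the iterates and H\"older's inequality give
$$\|f^{app}w\|_{L^1H_\ep^\sigma}\lesssim\|f^{app}\|_{L^2L^d}\|w\|_Y,\qquad\|E_N\|_{L^1H_\ep^\sigma}\prec\gamma^{N+2}.$$
We also have
$$\|ww'\|_{L^1H_\ep^\sigma}\lesssim\ep^{-C}\|w\|_Y\|w'\|_Y,$$
with $C$ independent of $N$. Indeed, in each term of Leibniz's rule, one factor carries at most $d$ derivatives. We place that factor in $L^2L^d$ by Sobolev embedding. The embedding starts from $L^2W_\ep^{\sigma,2^*}$ if $d\geq4$, and from $L^\infty H^\sigma_\ep$ if $d=3$, in which case $|I|=\ep^{-A}$.

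For $N$ large, with overwhelming probability, the contraction principle gives a solution with $\|w\|_Y\leq\gamma^N$. Then $f^2\in L^1H^\sigma_\ep$, and $\|f^2\|_{L^1L^2}\leq\ep^{-\nu/2}\gamma^2$. By \eqref{duh}, the solution exists on $I$, it scatters if $d\geq4$, and
$$\|u(t)-e^{it\omega}u_0\|_2\lesssim\ep^{-\nu/2}\lambda\ep\leq\ep^{1/2+\nu/2}.$$
This proves Theorem \ref{below}. \qed

\appendix
\section{Elementary bounds and quoted estimates}

\begin{lemma}\label{reso}
Let $d\geq2$, $T>0$ and $\xi\neq0$. Let $\Omega=\omega(\xi+\zeta)\pm\omega(\zeta)\pm\omega(\xi)$, with any choice of signs. Then
$$\ep^d\int_{|\zeta|\leq2K/\ep}\min(T,|\Omega|^{-1})^2\,d\zeta\lesssim T\Big(\ep^2+\frac\ep{|\xi|}\Big).$$
\end{lemma}

\begin{proof}
Up to a term independent of $\zeta$, the phase is either $\xi\cdot\zeta$ or $|\zeta+\xi/2|^2$. Consider the image under $\Omega$ of Lebesgue measure on the ball of radius $L=2K/\ep$.

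In the first case, its density is $O(L^{d-1}/|\xi|)$. In the second case, a sphere of radius $r$ meets the ball in an area $O(\min(r,L)^{d-1})$, and $|\nabla\Omega|=2r$ on it. The density is then $O(L^{d-2})$.

We conclude with the identity $\int_\R\min(T,|y|^{-1})^2\,dy=4T$.
\end{proof}

\noindent\underline{Smoothing.}
The estimate $\sup_{x_j}\||D_j|^{1/2}e^{it\omega}\phi\|_{L^2}\lesssim\|\phi\|_2$ holds, with the norm on the left taken in time and the other space variables \cite{KPV}. Splitting frequencies according to their largest coordinate gives
\begin{equation}\label{kato}
\|\la x\ra^{-1}e^{it\omega}\one_{|D|\geq L}\phi\|_{L^2(\R\times\R^d)}\lesssim L^{-1/2}\|\phi\|_2 .
\end{equation}

\medskip\noindent\underline{Strichartz estimate.}
For $d\geq3$, by \cite{KT},
\begin{equation}\label{strich}
\Big\|\int_0^te^{\pm i(t-s)\omega}F(s)\,ds\Big\|_{L^\infty L^2\cap L^2L^{2d/(d-2)}}\lesssim\|F\|_{L^1L^2}.
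\end{equation}

\medskip\noindent\underline{Noncommutative Khintchine inequality.}
Let $X$ be a centered Gaussian Hilbert--Schmidt operator, and let $S^\ell$ be the Schatten class, with $2\leq\ell<\infty$. By \cite{LP,LPP},
$$(\E\|X\|_{S^\ell}^\ell)^{1/\ell}\leq C_\ell\max\Big(\|(\E X^*X)^{1/2}\|_{S^\ell},\ \|(\E XX^*)^{1/2}\|_{S^\ell}\Big).$$
Suppose that $\E\|X\phi\|_2^2$ and $\E\|X^*\phi\|_2^2$ are at most $\Sigma^2\|\phi\|_2^2$ for all $\phi$. Interpolating between $S^2$ and the operator norm gives
\begin{equation}\label{nck}
(\E\|X\|_{L^2\to L^2}^\ell)^{1/\ell}\leq C_\ell\,\Sigma^{1-2/\ell}\,(\E\|X\|_{HS}^2)^{1/\ell}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{AHS} Y. Alama Bronsard, F. Hern\'andez, G. Staffilani, \emph{On the wave kinetic dynamics of the Benjamin--Ono equation}, arXiv:2612.33464.
\bibitem{ACG} I. Ampatzoglou, C. Collot, P. Germain, \emph{Derivation of the kinetic wave equation for quadratic dispersive problems in the inhomogeneous setting}, Amer. J. Math. 147 (2025); arXiv:2107.11819.
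\bibitem{BK} B. A. Bilgin, V. K. Kalantarov, \emph{About blow up of solutions with arbitrary positive initial energy to nonlinear wave equations}, arXiv:1506.04567.
\bibitem{BDH} A. Black, R. Drogin, F. Hern\'andez, \emph{Tail bounds for the Dyson series of random Schr\"odinger equations}, preprint (2025).
\bibitem{Brun} E. Brun, \emph{Long time well-posedness and wave turbulence limit for a quadratic non-linear Schr\"odinger equation with well prepared random initial data}, arXiv:2609.28093.
\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani, J. Shatah, \emph{Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation}, Invent. Math. 225 (2021).
\bibitem{Caz} T. Cazenave, \emph{Uniform estimates for solutions of nonlinear Klein--Gordon equations}, J. Funct. Anal. 60 (1985).
\bibitem{CG1} C. Collot, P. Germain, \emph{On the derivation of the homogeneous kinetic wave equation}, Comm. Pure Appl. Math. 78 (2025).
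\bibitem{CG2} C. Collot, P. Germain, \emph{Derivation of the homogeneous kinetic wave equation: longer time scales}, J. Funct. Anal. 290 (2026).
\bibitem{DH1} Y. Deng, Z. Hani, \emph{On the derivation of the wave kinetic equation for NLS}, Forum Math. Pi 9 (2021).
\bibitem{DH2} Y. Deng, Z. Hani, \emph{Full derivation of the wave kinetic equation}, Invent. Math. 233 (2023).
\bibitem{DH3} Y. Deng, Z. Hani, \emph{Long time justification of wave turbulence theory}, arXiv:2311.10082.
\bibitem{dSST} A.-S. de Suzzoni, A. Stingo, A. Touati, \emph{Wave turbulence for a semilinear Klein--Gordon system}, preprint (2025).
\bibitem{EV} M. Escobedo, J. J. L. Vel\'azquez, \emph{On the onset of correlations in wave turbulence close to singularities}, arXiv:2605.02540.
\bibitem{HSZ} Z. Hani, J. Shatah, H. Zhu, \emph{Inhomogeneous turbulence for the Wick nonlinear Schr\"odinger equation}, arXiv:2309.12037.
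\bibitem{HRST} A. Hannani, M. Rosenzweig, G. Staffilani, M.-B. Tran, \emph{On the wave turbulence theory for a stochastic KdV type equation: generalization for the inhomogeneous kinetic limit}, preprint (2022).
\bibitem{IW} M. Ikeda, Y. Wakasugi, \emph{Small data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance}, arXiv:1111.0178.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{Kan} C. Kaneshiro, \emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{Kis} N. Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, arXiv:1806.10066.
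\bibitem{Lev} H. A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. 192 (1974).
\bibitem{Liu} R. Liu, \emph{On the probabilistic well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with the quadratic nonlinearity $|u|^2$}, arXiv:2205.07797.
\bibitem{LS} J. Lukkarinen, H. Spohn, \emph{Weakly nonlinear Schr\"odinger equation with random initial data}, Invent. Math. 183 (2011).
\bibitem{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris 303 (1986).
\bibitem{LPP} F. Lust-Piquard, G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991).
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
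\bibitem{Naz} S. Nazarenko, \emph{Wave Turbulence}, Lecture Notes in Physics 825, Springer, 2011.
\bibitem{OOP} T. Oh, M. Okamoto, O. Pocovnicu, \emph{On the probabilistic well-posedness of the nonlinear Schr\"odinger equations with non-algebraic nonlinearities}, arXiv:1708.01568.
\bibitem{Sachs} R. L. Sachs, \emph{On the blow-up of certain solutions of the ``good'' Boussinesq equation}, Appl. Anal. 36 (1990).
\bibitem{Spohn} H. Spohn, \emph{The phonon Boltzmann equation, properties and link to weakly anharmonic lattice dynamics}, J. Stat. Phys. 124 (2006).
\bibitem{ST} G. Staffilani, M.-B. Tran, \emph{On the wave turbulence theory for a stochastic KdV type equation}, preprint (2021).
\end{thebibliography}

\end{document}
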